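\documentclass[reqno,a4paper,11pt]{article}
\usepackage[textwidth=430pt,textheight=630pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmkaux}[theorem]{Remark}
\newtheorem{exaux}[theorem]{Example}
\newenvironment{remark}{\begin{rmkaux}}{\hfill$\lhd$\end{rmkaux}}
\newenvironment{example}{\begin{exaux}}{\hfill$\lhd$\end{exaux}}
\numberwithin{equation}{section}

\newcommand{\dfn}[1]{\underline{\it #1}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\frA}{\mathfrak{A}}
\newcommand{\FR}{\mathbb{R}}
\newcommand{\FC}{\mathbb{C}}
\newcommand{\RZ}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
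\newcommand{\di}{\mathrm{i}}
\newcommand{\de}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hol}{\mathsf{hol}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\thin}{\mathrm{thin}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\LARGE\bf Wilson Loops of a Non-Torsion Bundle Gerbe\\[0.3cm] and the Critical Exponent $3/2$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 2cm
\begin{center}{\bf Abstract}\end{center}
\begin{quote}
A line bundle gerbe with non-torsion Dixmier-Douady class has no non-zero sections of finite rank, so its higher prequantum theory has no Wilson loops to compare with the prequantum line bundle on loop space. We show that every gerbe on a closed manifold has Wilson loops once the matrix trace is replaced by a finite trace on the von Neumann algebra generated by the holonomy, and we determine how singular the curvature has to be. For $p<3/2$, transgression embeds the complexified Grothendieck group of sections whose curvature is $p$-integrable for the trace as a dense subspace of the continuous thin-invariant sections over loop space. For $p\geq 3/2$ the same holds if the Dixmier-Douady class is torsion; otherwise there is no non-zero section, whatever the von Neumann algebra. In the non-torsion case the least $p$-energy of a normalised section is comparable to $(3-2p)^{-1}$. The sections are built by averaging Dirac monopoles over their positions, and the obstruction comes from a lattice Bianchi inequality summed over all scales.
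\end{quote}
\end{titlepage}

\tableofcontents

\section{Introduction and summary}

This paper compares the sections of a line bundle gerbe $\CL$ on a closed manifold $M$ with the sections of the line bundle $\CT\CL$ that it induces on the free loop space $LM$. The comparison covers all gerbes, including those whose Dixmier-Douady class is not torsion.

\subsection{Motivation and context}

In higher geometric quantisation the prequantum line bundle is replaced by a bundle gerbe~\cite{Murray}, and wavefunctions are replaced by twisted vector bundles with connection. Bunk, S\"amann and Szabo~\cite{BSS} organised these \emph{sections} of a gerbe into a 2-Hilbert space. Building on~\cite{CJM,Waldorf}, they also constructed a transgression functor which sends a section $E$ to its Wilson loop, the section $\gamma\mapsto\tr\,\hol_E(\gamma)$ of $\CT\CL$. Behind this functor stands the expectation that a higher quantum theory on $M$ is a categorification of an ordinary quantum theory on $LM$~\cite[Section~7.7]{BSS}.

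Two things are needed to turn this expectation into a theorem about prequantum states. One has to know the image of transgression, and one has to have something to transgress. The second point is the serious one. By taking determinants one sees that a non-zero section of finite rank exists only if the Dixmier-Douady class is torsion. This excludes the volume forms of $S^3$ and $T^3$, which are main examples in string theory, and the Cartan 3-forms of compact simple Lie groups. Sections of infinite rank do exist, but their holonomies have no operator trace. The non-torsion case is left open in~\cite[Section~8]{BSS}, and the same limitation is recorded in~\cite[Section~6.2]{BMS}. In string theory it appears as the statement that finitely many space-filling D-branes require a torsion $H$-flux~\cite{Kapustin,BM}.

The closest substitute that we know of is due to Han and Mathai~\cite{HM}. They use pairs of Hilbert bundles with structure group `identity plus trace class'~\cite{BCMMS} and take the trace of the difference of the two holonomies. The resulting sections of $\CT\CL$ belong to virtual objects of rank zero, and they vanish on constant loops. We look instead for single objects of finite positive dimension.

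Our starting point is that a smooth distribution of magnetic charge is an average of point charges. A gerbe on $S^3$ is trivial away from a point $q$, and a trivialisation there is the field of a Dirac monopole at $q$. If $q$ is chosen at random, then any given loop or surface misses it almost surely, and the holonomy can be averaged over $q$. The monopole field has size $r^{-2}$, so it is $p$-integrable in $q$ exactly when $p<3/2$. The average is a finite trace on a commutative von Neumann algebra, and one might hope that a noncommutative algebra could smooth out the singularity. We prove that it cannot.

\subsection{Summary of results}

A \emph{tracial section} of $\CL$ is a twisted parallel transport on Hilbert spaces, together with a finite trace $\tau$ on the von Neumann algebra generated by its holonomies (Definition~\ref{def:tracial}). Its dimension is $\tau(1)$, and it is \emph{normalised} if $\tau(1)=1$. Let $u(S)$ be the holonomy around the boundary of a square $S$ in $M$, corrected by the curving. We say that the section has \emph{$L^p$-curvature} if
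\begin{equation}
 \tau\big(|u(S)-1|^p\big)^{1/p}\leq\Lambda\,\Area(S)
\end{equation}
for all $S$, and we write $\Lambda_p$ for the best constant $\Lambda$. The sections of~\cite{BSS} have this property for every $p$. Let $K^p(M,\CL)_\FC$ be the complexified Grothendieck group of tracial sections with $L^p$-curvature, taken up to quasi-equivalence, and let $\Gamma_\thin(LM,\CT\CL)$ be the space of continuous sections of $\CT\CL$ which are invariant under thin homotopies.

Our main result is Theorem~\ref{thm:main}. It says that transgression is an injective map
\begin{equation}
 \CT:K^p(M,\CL)_\FC\longrightarrow\Gamma_\thin(LM,\CT\CL)~,
\end{equation}
for which exactly one of the following holds:
\begin{enumerate}
\item $p<3/2$ or the Dixmier-Douady class is torsion, and the image is dense;
\item $p\geq 3/2$ and the Dixmier-Douady class is not torsion, and $K^p(M,\CL)_\FC=0$.
\end{enumerate}
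Thus for every gerbe the thin-invariant prequantum states on loop space form a completion of the decategorified states on $M$. In the torsion case the smooth sections of finite rank suffice, so the functor of~\cite{BSS} is itself faithful with dense image.

For non-torsion gerbes we also find the exact order of the singularity (Corollary~\ref{cor:rates}). Taking infima over normalised tracial sections, we have
\begin{equation}
 \inf\Lambda_p^p\asymp\frac1{3-2p}\qquad\mbox{and}\qquad
 \inf\ \sup_{\Area(S)\leq\delta}\big(1-\re\tau(u(S))\big)\asymp\delta^{3/2}
\end{equation}
for $1\leq p<3/2$ and small $\delta$. For torsion gerbes the first quantity is bounded and the second is $O(\delta^2)$. The lower bounds are uniform over all finite von Neumann algebras. The case $p=2$ shows that no such Chan-Paton algebra supports a space-filling brane of bounded Yang-Mills density in a non-torsion flux.

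Several ingredients are borrowed. The description of a connection by its holonomy follows Barrett~\cite{Barrett}, and its reconstruction from Wilson loops follows~\cite{Giles,Sengupta}. Holonomy algebras and traces on them are familiar from~\cite{AI} and from the large $N$ limit of Yang-Mills theory~\cite{Levy}. Trivialisations of gerbes with singularities in codimension three occur in~\cite{Hitchin,HLZ}, and our way of averaging them is modelled on the deformation theorem of Federer and Fleming~\cite{FF}. The exponent $3/2$ is known from singular $\mathsf U(1)$-bundles in three dimensions~\cite{PR}, and logarithmic lower bounds for abelian defects are known from~\cite{Sandier,Jerrard}. In the noncommutative setting there is no set of defects to work with. We use instead the lattice monopole charge of~\cite{DT}, defined through the determinant of de la Harpe and Skandalis~\cite{dlHS}. To our knowledge, the existence of these Wilson loops for non-torsion gerbes, the obstruction at $p=3/2$ and the resulting dichotomy are new.

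\subsection{Outline}

Section~\ref{sec:prelim} collects local formulas for gerbes and their transgression. Section~\ref{sec:tracial} introduces tracial sections and shows that their transgression is faithful. Section~\ref{sec:monopoles} constructs sections for $p<3/2$ and works out the example of $S^3$. Section~\ref{sec:obstruction} proves the obstruction for $p\geq3/2$. Section~\ref{sec:image} determines the image of transgression, and Section~\ref{sec:outlook} lists some remaining questions. An appendix contains an auxiliary lemma on ordinary Wilson loops.

\subsection{Notation}

Throughout, $M$ is a closed connected Riemannian manifold and $1\leq p<\infty$. The space $LM=C^\infty(\FR/\RZ,M)$ carries the $C^\infty$-topology. Paths are piecewise $C^1$. A \emph{square} is a $C^1$-map $S$ from a closed coordinate rectangle in $\FR^2$ to $M$. Its area is $\Area(S)=\int|\partial_1S\wedge\partial_2S|$, and $\partial S$ is its boundary loop, traversed anticlockwise from the lower left corner. The letters $c,C$ denote positive constants which may change from line to line. Unless stated otherwise they depend only on $M$, the gerbe and the auxiliary choices made for them, and never on a section or on $p$.

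\section{Preliminaries on gerbes and traces}\label{sec:prelim}

In this section we fix conventions and recall the standard facts that we need.

\subsection{Local data}

Every hermitean line bundle gerbe with connective structure is isomorphic to one given by an alternating Deligne cocycle on a finite good cover $(U_a)_{a\in I}$. We fix such a presentation of $\CL$, with $|I|\geq4$. It consists of $\mathsf U(1)$-valued functions $g_{abc}$ with $\check\delta g=1$, and imaginary forms $A_{ab}$ and $B_a$ with
\begin{equation}\label{eq:deligne}
 A_{bc}-A_{ac}+A_{ab}=-\dd\log g_{abc}~,\qquad B_b-B_a=\dd A_{ab}~.
\end{equation}
The curvature is $H=\dd B_a$. It is exact if and only if the Dixmier-Douady class $\mathrm{dd}(\CL)$ is torsion. Some of our signs differ from those of~\cite{BSS}.

A \emph{smooth section} of $\CL$ consists of hermitean vector bundles $E_a\to U_a$ of finite rank with connections $\nabla_a$, and unitary isomorphisms $\alpha_{ab}:E_b\to E_a$ such that
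\begin{equation}\label{eq:cocycle}
 \alpha_{ab}\,\alpha_{bc}=g_{abc}\,\alpha_{ac}
\end{equation}
and $\nabla_b=\alpha_{ab}^{-1}\,\nabla_a\,\alpha_{ab}+A_{ab}$. In terms of the parallel transports $P_a$, the last condition reads
\begin{equation}\label{eq:compat}
 \alpha_{ab}(y)\,P_b(\gamma)=\de^{-\int_\gamma A_{ab}}\,P_a(\gamma)\,\alpha_{ab}(x)
\end{equation}
for paths $\gamma$ from $x$ to $y$ in $U_{ab}$. Smooth sections and parallel morphisms form the category $\Gamma(M,\CL)$ of~\cite{BSS}, up to equivalence. By a theorem of Serre, it contains a non-zero object if $\mathrm{dd}(\CL)$ is torsion~\cite{Grothendieck,BCMMS}.

The forms $F_{\nabla_a}-B_a$ glue to an $\mathrm{End}(E)$-valued 2-form $F-B$ on $M$. The usual formula for the variation of holonomy, applied to the boundaries of growing subrectangles, gives
\begin{equation}\label{eq:stokes}
 \big\|\de^{\int_SB_a}\,P_a(\partial S)-1\big\|\leq\sup\|F-B\|\ \Area(S)
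\end{equation}
for squares $S$ in $U_a$. In rank one, $\de^{\int_SB_a}P_a(\partial S)=\exp(-\int_S(F-B))$.

\subsection{The transgression line bundle}

We use Gaw\c{e}dzki's local description~\cite{Gawedzki,GR} of the hermitean line bundle with connection $\CT\CL$. A \emph{lift} $\ell$ of a loop $\gamma$ is a subdivision $t_0<\dots<t_m=t_0+1$ together with indices $a_1,\dots,a_m$, such that $\gamma_i=\gamma|_{[t_{i-1},t_i]}$ lies in $U_{a_i}$. We set $a_{m+1}=a_1$. A section of $\CT\CL$ is a complex function $\psi(\gamma,\ell)$ which is unchanged when $\ell$ is refined or cyclically relabelled, and which satisfies
\begin{equation}\label{eq:transition}
 \psi(\gamma,\ell'\,)=\psi(\gamma,\ell)\,\prod_{i=1}^m\,\de^{-\int_{\gamma_i}A_{a_ib_i}}\ \frac{g_{a_{i+1}b_{i+1}b_i}}{g_{a_{i+1}a_ib_i}}\big(\gamma(t_i)\big)
\end{equation}
when $\ell'$ has the same subdivision as $\ell$ and indices $b_i$. The holonomy of a trivialisation of $\gamma^*\CL$ obeys these rules, which identifies this bundle with the one in~\cite[Section~7.3]{BSS}.

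Let $\Sigma:[0,1]\times\FR/\RZ\to M$ be a $C^1$-homotopy from $\gamma^0$ to $\gamma^1$. If $\ell$ is a lift of all intermediate loops, put $S_i=\Sigma|_{[0,1]\times[t_{i-1},t_i]}$ and $\eta_i=\Sigma(-,t_i)$. Parallel transport along $\Sigma$ in the trivialisation $\ell$ is then multiplication by
\begin{equation}\label{eq:transport}
 \Pi_\ell(\Sigma)=\exp\Big(-\sum_{i=1}^m\int_{S_i}B_{a_i}-\sum_{i=1}^m\int_{\eta_i}A_{a_{i+1}a_i}\Big)~.
\end{equation}
Any $C^1$-homotopy is a finite concatenation of such homotopies, and we obtain a unitary map $\Pi(\Sigma):\CT\CL_{\gamma^0}\to\CT\CL_{\gamma^1}$.

\begin{definition}
A $C^1$-homotopy is \dfn{thin} if its differential has rank at most one everywhere. A section $\psi$ of $\CT\CL$ is \dfn{thin-invariant} if $\psi(\gamma^1)=\Pi(\Sigma)\,\psi(\gamma^0)$ for every thin homotopy $\Sigma$ between smooth loops. We write $\Gamma_\thin(LM,\CT\CL)$ for the space of continuous thin-invariant sections, with the topology of uniform convergence on compact sets.
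\end{definition}

This space is closed in the space of all continuous sections. Its elements are in particular invariant under orientation-preserving reparameterisations.

\subsection{Finite von Neumann algebras}

Let $\frA$ be a von Neumann algebra with a faithful normal finite trace $\tau$. The norms $\|x\|_p=\tau(|x|^p)^{1/p}$ are invariant under multiplication by unitaries and satisfy $\|xy\|_p\leq\|x\|_p\,\|y\|$. If $\tau(1)=1$ they increase with $p$; see e.g.~\cite{PX}. For a unitary $u\in\frA$ we define $\Arg u$ by functional calculus, with values in $(-\pi,\pi]$. Then
\begin{equation}\label{eq:arg}
 \tfrac2\pi\,|\Arg u|\leq|u-1|\leq|\Arg u|~.
\end{equation}
Spectral projections are written as $\one_{x>t}$. We shall often use the telescoping estimate $\|u_1\cdots u_n-v_1\cdots v_n\|_p\leq\sum_i\|u_i-v_i\|_p$ for unitaries, and its analogue for the operator norm.

\section{Tracial sections and their transgression}\label{sec:tracial}

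In this section we enlarge the class of sections of a gerbe and extend transgression to it.

\subsection{Definitions}

\begin{definition}
A \dfn{Hilbert section} $E$ of $\CL$ consists of Hilbert spaces $E_{a,x}$ for $x\in U_a$, unitaries $\alpha_{ab}(x):E_{b,x}\to E_{a,x}$ for $x\in U_{ab}$, and unitaries $P_a(\gamma):E_{a,x}\to E_{a,y}$ for paths $\gamma$ from $x$ to $y$ in $U_a$. We require \eqref{eq:cocycle} and \eqref{eq:compat}. We also require that $P_a$ is multiplicative under concatenation, is invariant under monotone reparameterisation, and sends reversed paths to inverses.
\end{definition}

A \emph{circuit} at $(a,x)$ is a composable word $w$ in the symbols $P_b(\gamma)$ and $\alpha_{bc}(y)$ which starts and ends at $(a,x)$. It determines a unitary $w_E$ on $E_{a,x}$. Since $\alpha_{bb}=1$ and $\alpha_{bc}^{-1}=\alpha_{cb}$, the reversed word gives the inverse unitary. These unitaries generate a von Neumann algebra $\frA_{a,x}$, the \emph{holonomy algebra}. As $M$ is connected, conjugation by composites of the operators $P$ and $\alpha$ identifies all the $\frA_{a,x}$, uniquely up to inner automorphisms. A trace on one of them therefore determines a trace on each of them. The word `conjugate' will always refer to these identifications.

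For a square $S$ in $U_a$ we put
\begin{equation}
 u(S)=\de^{\int_SB_a}\,P_a(\partial S)~.
\end{equation}
By \eqref{eq:deligne} and \eqref{eq:compat}, a different choice of patch containing $S$ replaces $u(S)$ by a conjugate. If $S$ is cut into a grid of smaller squares $S_j$, then $u(S)$ is a product of conjugates of the $u(S_j)$, each occurring once. This follows by writing $\partial S$ as a product of lassos.

\begin{definition}\label{def:tracial}
A \dfn{tracial section} is a Hilbert section $E$ together with a faithful normal finite trace $\tau$ on its holonomy algebra. It is \dfn{normalised} if $\tau(1)=1$. We denote by $\Lambda_p(E)\in[0,\infty]$ the least constant such that
\begin{equation}
 \|u(S)-1\|_p\leq\Lambda_p(E)\,\Area(S)
\end{equation}
for all squares $S$ contained in a patch. The section has \dfn{$L^p$-curvature} if $\Lambda_p(E)<\infty$, and $\Gamma^p(M,\CL)$ is the class of all such sections.
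\end{definition}

Any non-zero tracial section can be normalised by rescaling $\tau$, and $\Gamma^p(M,\CL)\subset\Gamma^1(M,\CL)$. The trace $\tau(u(S))$ generalises the D-brane holonomy of~\cite{CJM,GR}.

\begin{example}
A smooth section with $\tau=\tr$ lies in $\Gamma^p(M,\CL)$ for every $p$, by \eqref{eq:stokes}. More generally, one may use twisted bundles of finitely generated Hilbert modules over any finite von Neumann algebra, with linear parallel transport. The holonomy algebra then lies in the endomorphism algebra of a fibre and inherits its trace.
\end{example}

The direct sum of two sections carries the restriction of the trace $\tau_E\oplus\tau_F$. If $E$ and $F$ are sections of gerbes $\CL$ and $\CL'$ presented on the same cover, then $E\otimes F$, with the restriction of $\tau_E\otimes\tau_F$, is a section of $\CL\otimes\CL'$. The complex conjugate $\bar E$ is a section of $\CL^*$. All three operations preserve $L^p$-curvature; for the tensor product use $u\otimes v-1=(u-1)\otimes v+1\otimes(v-1)$.

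\subsection{Wilson loops}

For a loop $\gamma$ with lift $\ell$ we consider the circuit
\begin{equation}\label{eq:hol}
 \hol_E(\gamma,\ell)=\alpha_{a_1a_m}\big(\gamma(t_m)\big)\,P_{a_m}(\gamma_m)\cdots\alpha_{a_2a_1}\big(\gamma(t_1)\big)\,P_{a_1}(\gamma_1)~.
\end{equation}

\begin{definition}
The \dfn{Wilson loop}, or \dfn{transgression}, of a tracial section $E$ is $\CT E(\gamma,\ell)=\tau\big(\hol_E(\gamma,\ell)\big)$.
\end{definition}

For smooth sections this is the transgression of~\cite{BSS}. Directly from the definition, $\CT(E\oplus F)=\CT E+\CT F$, $\CT(E\otimes F)=\CT E\otimes\CT F$ and $\CT\bar E=\overline{\CT E}$.

\begin{proposition}\label{prop:wilson}
If $E\in\Gamma^1(M,\CL)$, then $\CT E$ is a section of $\CT\CL$, and
\begin{equation}\label{eq:lipschitz}
 \big|\CT E(\gamma^1)-\Pi(\Sigma)\,\CT E(\gamma^0)\big|\leq\Lambda_1(E)\,\Area(\Sigma)
\end{equation}
for every $C^1$-homotopy $\Sigma$ from $\gamma^0$ to $\gamma^1$. In particular, $\CT E\in\Gamma_\thin(LM,\CT\CL)$.
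\end{proposition}

\begin{proof}
Refining or relabelling $\ell$ changes \eqref{eq:hol} at most by conjugation. To change the indices from $a_i$ to $b_i$, express each $P_{b_i}$ through $P_{a_i}$ by \eqref{eq:compat} and use
\begin{equation}
 \alpha_{a_{i+1}b_{i+1}}\,\alpha_{b_{i+1}b_i}\,\alpha_{a_ib_i}^{-1}=\frac{g_{a_{i+1}b_{i+1}b_i}}{g_{a_{i+1}a_ib_i}}\ \alpha_{a_{i+1}a_i}~,
\end{equation}
which follows from \eqref{eq:cocycle}. This gives \eqref{eq:transition}.

It suffices to prove \eqref{eq:lipschitz} when one lift $\ell$ serves for the whole homotopy. By the definition of $u(S_i)$,
\begin{equation}
 P_{a_i}(\gamma^1_i)=\de^{-\int_{S_i}B_{a_i}}\,P_{a_i}(\eta_i)\,P_{a_i}(\gamma^0_i)\,u(S_i)\,P_{a_i}(\eta_{i-1})^{-1}~.
\end{equation}
Insert this into \eqref{eq:hol} and move each $P_{a_i}(\eta_i)$ past $\alpha_{a_{i+1}a_i}$ by \eqref{eq:compat}. The transports along the $\eta_i$ cancel up to an overall conjugation. What remains is $\Pi_\ell(\Sigma)$ times the product $\hol_E(\gamma^0,\ell)$ with $u(S_i)$ inserted to the right of each $P_{a_i}(\gamma_i^0)$. Removing these insertions changes the trace by at most $\sum_i\|u(S_i)-1\|_1\leq\Lambda_1(E)\,\Area(\Sigma)$.

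Thin homotopies have area zero, so $\CT E$ is thin-invariant. If $\gamma^1\to\gamma^0$ in the $C^1$-topology, the geodesic homotopies $\Sigma$ between them have $\Area(\Sigma)\to0$ and $\Pi_\ell(\Sigma)\to1$. Hence $\CT E$ is continuous, even on $C^1$-loops.
\end{proof}

\subsection{Grothendieck completion}

Fix a base point $(a_0,x_0)$ for circuits. Two tracial sections $E$ and $F$ are \emph{quasi-equivalent} if there is a trace-preserving isomorphism of their holonomy algebras which sends $w_E$ to $w_F$ for every circuit $w$. Let $K^p(M,\CL)$ be the Grothendieck group of the quasi-equivalence classes in $\Gamma^p(M,\CL)$ under direct sum. Rescaling of traces makes it a real vector space, and we put $K^p(M,\CL)_\FC=K^p(M,\CL)\otimes_\FR\FC$.

\begin{proposition}\label{prop:faithful}
Two sections in $\Gamma^1(M,\CL)$ are quasi-equivalent if and only if their Wilson loops agree on $LM$. The linear maps from $K^p(M,\CL)_\FC$ and from $K_0(\Gamma(M,\CL))\otimes_\RZ\FC$ to $\Gamma_\thin(LM,\CT\CL)$ induced by $\CT$ are injective.
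\end{proposition}

\begin{proof}
After inserting constant paths and factors $\alpha_{bb}=1$, every circuit $w$ has the form \eqref{eq:hol}. Its loop can be reparameterised to be $C^1$, and then approximated in the $C^1$-topology by smooth loops with the same lift. By Proposition~\ref{prop:wilson}, a linear relation between Wilson loops on $LM$ thus implies the same relation between the functions $w\mapsto\tau(w_E)$. The converse is clear, because every $\hol_E(\gamma,\ell)$ is conjugate to a circuit at the base point.

If $\tau_E(w_E)=\tau_F(w_F)$ for all $w$, then $w_E\mapsto w_F$ extends to a unitary between the $L^2$-spaces of the two holonomy algebras. It intertwines the left multiplications, which are faithful normal representations, so it implements a quasi-equivalence. This proves the first claim and injectivity on $K^p(M,\CL)$. Real linear combinations $\psi_1,\psi_2$ of Wilson loops take complex conjugate values on mutually reversed circuits. Hence $\psi_1+\di\,\psi_2=0$ implies $\psi_1-\di\,\psi_2=0$, and we obtain injectivity on $K^p(M,\CL)_\FC$.

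For smooth sections, a linear map between the fibres at the base point which intertwines all circuits extends uniquely to a parallel morphism. Non-isomorphic simple objects of the semisimple category $\Gamma(M,\CL)$ therefore give inequivalent irreducible representations of the monoid of circuits. The characters of such representations are linearly independent.
\end{proof}

\section{Sections from families of monopoles}\label{sec:monopoles}

In this section we construct tracial sections of an arbitrary gerbe which have $L^p$-curvature for all $p<3/2$.

\subsection{Averaging}

Let $\Omega$ be a manifold with a Borel probability measure $\mathbb P$, and let $X\subset M\times\Omega$ be open. Suppose that $J$ is a smooth section of rank one of the pullback of $\CL$ to $X$. For $\omega\in\Omega$ it restricts to a section $J_\omega$ over $M_\omega=\{x:(x,\omega)\in X\}$. We denote the scalar 2-form $F-B$ of $J_\omega$ by $\rho_\omega$.

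\begin{definition}
These data form a \dfn{monopole family} if
\begin{enumerate}
\item[(M1)] each square in $M$ is contained in $M_\omega$ for almost every $\omega$;
\item[(M2)] $\mathbb P\big(\{\omega:x\in M_\omega,\ |\rho_\omega(x)|>t\}\big)\leq C\,t^{-3/2}$ for all $x\in M$ and $t>0$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:average}
A monopole family determines a normalised tracial section $E$ with
\begin{equation}\label{eq:average}
 \CT E(\gamma,\ell)=\int_\Omega\hol_{J_\omega}(\gamma,\ell)\ \dd\mathbb P(\omega)~.
\end{equation}
For $1\leq p<3/2$ and all squares $S$ in a patch, it satisfies
\begin{equation}\label{eq:upper}
 \Lambda_p(E)^p\leq\frac{C}{3-2p}\qquad\mbox{and}\qquad 1-\re\tau\big(u(S)\big)\leq C\,\Area(S)^{3/2}~,
\end{equation}
where $C$ depends only on the constant in {\rm(M2)}.
\end{lemma}

\begin{proof}
By (M1), each point and each path lies in $M_\omega$ for all $\omega$ in an open set of full measure. Let $E_{a,x}$ be the space of square-integrable sections of the line bundle $J_a$ over $X\cap(\{x\}\times\Omega)$. Let $\alpha_{ab}$ and $P_a(\gamma)$ act pointwise in $\omega$ by the corresponding operators of $J_\omega$. This is a Hilbert section. Circuits act by multiplication with unimodular functions, so the holonomy algebra lies in $L^\infty(\Omega,\mathbb P)$, and we let $\tau$ be integration. This gives \eqref{eq:average}.

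By (M1) and Stokes' theorem, $u(S)$ is the function $\exp(-\int_S\rho_\omega)$. Minkowski's inequality and (M2) yield
\begin{equation}
 \Lambda_p(E)^p\leq\sup_{x}\int_\Omega|\rho_\omega(x)|^p\ \dd\mathbb P\leq1+C\,p\int_1^\infty t^{p-5/2}\ \dd t\leq\frac{C}{3-2p}~.
\end{equation}
For the second estimate we may assume $\delta=\Area(S)>0$. Let $Y_1(\omega)$ and $Y_2(\omega)$ be the integrals of $|\rho_\omega|$, with respect to area, over the parts of $S$ where $|\rho_\omega|\leq\delta^{-1}$ and $|\rho_\omega|>\delta^{-1}$ respectively. Then
\begin{equation}
 1-\re u(S)\leq2\min\big(1,(Y_1+Y_2)^2\big)\leq4\,Y_1^2+4\,Y_2~.
\end{equation}
By the Cauchy-Schwarz inequality and (M2), we have $\int Y_1^2\,\dd\mathbb P\leq C\,\delta^2\,\delta^{-1/2}$ and $\int Y_2\,\dd\mathbb P\leq C\,\delta\,\delta^{1/2}$.
\end{proof}

\subsection{Existence of monopole families}

A gerbe is trivial on any cover without fourfold intersections. We produce such a cover, away from a set of codimension three, by keeping at each point only the three patches of largest weight in a randomly perturbed partition of unity.

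\begin{proposition}\label{prop:family}
Every gerbe $\CL$ on $M$ admits a monopole family.
\end{proposition}

\begin{proof}
\emph{Step 1: A partition of unity on $\FR^I$.}
For $s\in\FR^I$ let $s_{(1)}\geq s_{(2)}\geq\cdots$ be its coordinates in decreasing order. Put $\gap(s)=s_{(1)}-s_{(4)}$ and $Z=\gap^{-1}(0)$. The function $\gap$ is Lipschitz, and lowering the three largest coordinates to $s_{(4)}$ moves $s$ into $Z$. Hence $\gap(s)$ is comparable to the distance from $s$ to $Z$. The regularised distance of~\cite[Chapter~VI, Theorem~2]{Stein} then gives a smooth function $D$ on $\FR^I\setminus Z$ with $c\,\gap\leq D\leq\gap$ and $|\dd D|\leq C$. Choose a smooth $\beta:\FR\to[0,1]$ which equals $1$ on $(-\infty,0]$ and $0$ on $[\frac12,\infty)$, and set
\begin{equation}
 \chi_a(s)=\prod_{b\neq a}\beta\Big(\frac{s_b-s_a}{D(s)}\Big)~,\qquad\varphi_a=\frac{\chi_a}{\sum_b\chi_b}~.
\end{equation}
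The denominator is at least $1$, since $\chi_a(s)=1$ if $s_a=s_{(1)}$. On the support of $\varphi_a$ in $\FR^I\setminus Z$ we have $s_{(1)}-s_a\leq D/2$, and so $s_a>s_{(4)}$. Moreover $|\dd\varphi_a|\leq C/\gap$, because $\beta'$ is supported in $[0,\frac12]$.

\emph{Step 2: The parameter space.}
Let $(\lambda_a)$ be a smooth partition of unity on $M$, with $\lambda_a$ compactly supported in $U_a$. Take $\Omega=(1,2)^I$ with Lebesgue measure and put $s_a(x,\omega)=\omega_a\,\lambda_a(x)$. We write $\gap(x,\omega)=\gap(s(x,\omega))$ and let $X=\{\gap>0\}\subset M\times\Omega$. We claim that
\begin{equation}\label{eq:codim3}
 \mathbb P\big(\{\omega:\gap(x,\omega)\leq\delta\}\big)\leq C\,\delta^3
\end{equation}
for all $x$ and $\delta>0$. We may assume $\delta\leq1/(2|I|)$. Since $s_{(1)}\geq1/|I|$, the event in question requires an index $a$ and three other indices $b$ with $|s_b-s_a|\leq\delta$ and $\lambda_b(x)\geq1/(4|I|)$. Given $\omega_a$, each of these three $\omega_b$ is confined to an interval of length at most $8\,|I|\,\delta$. This proves \eqref{eq:codim3}.

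The function $\gap$ is Lipschitz in $x$, uniformly in $\omega$. Given a square $S$, choose a $\delta$-net of $O(\delta^{-2})$ points in its domain. If $S$ is not contained in $M_\omega$, then $\gap=O(\delta)$ at the image of one of these points. By \eqref{eq:codim3} this has probability $O(\delta)$. Letting $\delta\to0$ proves (M1).

\emph{Step 3: The section of rank one.}
The open sets $V_a=\{(x,\omega)\in X:s_a>s_{(4)}\}$ cover $X$, and no point lies in four of them. Since $s_{(4)}\geq0$, we have $V_a\subset\{\lambda_a>0\}\times\Omega$. The functions $\mu_a=\varphi_a\circ s$ form a partition of unity subordinate to $(V_a)$.

Choose alternating logarithms $f_{abc}$ of $g_{abc}$. The cochain $\check\delta f$ is alternating, so it vanishes whenever two indices coincide. It therefore vanishes identically on the cover $(V_a)$. It follows that
\begin{equation}
 h_{bc}=\exp\Big(\sum_e\mu_e\,f_{ebc}\Big)
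\end{equation}
satisfies $h_{bc}\,h_{cd}=g_{bcd}\,h_{bd}$ on $V_{bcd}$. By \eqref{eq:deligne}, $\zeta_{bc}=A_{bc}+\dd\log h_{bc}$ is a \v Cech cocycle of 1-forms. Hence $\xi_b=\sum_e\mu_e\,\zeta_{eb}$ satisfies $\xi_c-\xi_b=\zeta_{bc}$.

Thus $(h_{bc},\xi_b)$ is a section of rank one on the cover $(V_b)$. It descends to a section $J$ on the original cover. Explicitly, $J_a$ has a unit frame over each $V_b\cap(U_a\times\Omega)$. In these frames its transition functions are $g_{abc}^{-1}\,h_{bc}$, its connection forms are $\xi_b-A_{ab}$, and $\alpha_{aa'}$ is multiplication by $g_{aa'b}$.

\emph{Step 4: The curvature.}
On $V_b$ we find
\begin{equation}
 F-B=\dd\xi_b-B_b=\sum_e\dd\mu_e\wedge\Big(A_{eb}+\dd\sum_c\mu_c\,f_{ceb}\Big)-\sum_e\mu_e\,B_e~.
\end{equation}
The data $f$, $\dd f$, $A$ and $B$ are evaluated here only on intersections of the compact supports of the $\lambda_a$, where they are bounded. Along $M_\omega$ we have $|\dd\mu_a|\leq C/\gap$, and $\gap\leq2$. Therefore $|\rho_\omega(x)|\leq C\,\gap(x,\omega)^{-2}$, and (M2) follows from \eqref{eq:codim3}.
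\end{proof}

\begin{theorem}\label{thm:existence}
Every gerbe $\CL$ on $M$ has a normalised tracial section satisfying \eqref{eq:upper} for all $1\leq p<3/2$. For every $\gamma\in LM$ there is a section $E$, with $L^p$-curvature for all $p<3/2$, such that $\CT E(\gamma)\neq0$.
\end{theorem}

\begin{proof}
The first claim follows from Proposition~\ref{prop:family} and Lemma~\ref{lem:average}. For the second, divide $\mathsf U(1)$ into three arcs of equal length. The function $\omega\mapsto\hol_{J_\omega}(\gamma,\ell)$ takes values in one of them on a set $\Omega'$ of positive measure. Conditioning $\mathbb P$ on $\Omega'$ gives another monopole family. For it the integral \eqref{eq:average} is non-zero, because the arc lies in an open half-plane.
\end{proof}

\subsection{Example: The 3-sphere}

Let $M=S^3$ be the round unit sphere, and let $\CL$ be the prequantum gerbe of level $k$. Its curvature is $H=-2\pi\,\di\,k\,\mathrm{vol}$, where $\mathrm{vol}$ has total volume one. In polar coordinates about a point $q$ we have $\mathrm{vol}=\frac1{2\pi^2}\sin^2r\,\dd r\wedge\sigma$, with $\sigma$ the area form of the unit 2-sphere. The form
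\begin{equation}
 \rho_q=-\frac{\di\,k}{2\pi}\,\big(\pi-r+\sin r\,\cos r\big)\,\sigma
\end{equation}
is smooth on $S^3\setminus\{q\}$ and satisfies $\dd\rho_q=-H$. Near $q$ it is the field of a Dirac monopole of charge $\pm k$.

Let $\Omega$ be the complement of a point in $S^3$, with measure $\mathrm{vol}$. The space $X=\{(x,q):x\neq q\}$ is a trivial $\FR^3$-bundle over $\Omega$, so it is contractible and the pullback of $\CL$ has a section of rank one. By the Poincar\'e lemma with parameters, we can adjust its connection so that $F-B=\rho_q$ on each fibre. Condition (M1) holds because squares have volume zero, and (M2) holds because $|\rho_q|\leq C\,r^{-2}$. We obtain a tracial section whose D-brane holonomy is
\begin{equation}
 \tau\big(u(S)\big)=\int_{S^3}\exp\Big(-\int_S\rho_q\Big)\ \mathrm{vol}(q)~,
\end{equation}
an expression which is invariant under $\mathsf{SO}(4)$.

\section{The obstruction}\label{sec:obstruction}

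In this section we show that the estimates \eqref{eq:upper} are optimal for non-torsion gerbes, for all holonomy algebras. Throughout, $E$ is a normalised tracial section on which we impose no regularity.

\subsection{A Bianchi inequality}

Put $\eps=\frac1{12}$. For a unitary $u$ define
\begin{equation}
 \theta(u)=\tau\big(\Arg u\ \one_{|\Arg u|\leq\eps}\big)\qquad\mbox{and}\qquad\nu(u)=\tau\big(\one_{|\Arg u|>\eps}\big)~.
\end{equation}
Both are invariant under conjugation, and $\theta(u^{-1})=-\theta(u)$, $\nu(u^{-1})=\nu(u)$. For a square $S$ in a patch we write $\theta(S)=\theta(u(S))$ and $\nu(S)=\nu(u(S))$. These numbers do not depend on the patch.

\begin{lemma}\label{lem:det}
If unitaries $u_1,\dots,u_6$ satisfy $u_1\cdots u_6=\de^{\di\,\phi}$ with $\phi\in[-1,1]$, then
\begin{equation}
 \Big|\phi-\sum_{i=1}^6\theta(u_i)\Big|\leq\pi\,\sum_{i=1}^6\nu(u_i)~.
\end{equation}
\end{lemma}

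\begin{proof}
Let $x_i=\Arg u_i\ \one_{|\Arg u_i|\leq\eps}$ and $v(t)=\de^{\di\,t\,x_1}\cdots\de^{\di\,t\,x_6}$ for $t\in[0,1]$. Then $\|v(t)-1\|\leq6\,\eps=\frac12$, so $\log v(t)$ is given by its power series. By the trace property,
\begin{equation}
 \frac{\dd}{\dd t}\,\tau\big(\log v(t)\big)=\tau\big(v(t)^{-1}\,v'(t)\big)=\di\,\sum_i\tau(x_i)~.
\end{equation}
Hence $v=v(1)$ satisfies $\tau(\Arg v)=\sum_i\theta(u_i)$. Since $\|\Arg v-\phi\|\leq\pi$, we have $|\Arg v-\phi|\leq\frac\pi2\,|v-\de^{\di\,\phi}|$. Finally,
\begin{equation}
 \|v-\de^{\di\,\phi}\|_1\leq\sum_i\|\de^{\di\,x_i}-u_i\|_1\leq2\,\sum_i\nu(u_i)~.\qedhere
\end{equation}
\end{proof}

Let $Q$ be a smooth map from a closed coordinate box in $\FR^3$ into a patch $U_a$. There are six monotone edge paths from the lowest to the highest vertex of the box. They can be arranged cyclically so that consecutive paths differ by one face, and each face then occurs once. It follows that a product of conjugates of the six operators $P_a(\partial S)^{\pm1}$ equals $1$, where the faces $S$ carry their signs in $\partial Q$. By Stokes' theorem the corresponding product of conjugates of the $u(S)^{\pm1}$ equals $\exp\int_QH$. If $|\int_QH|\leq1$, then Lemma~\ref{lem:det} gives
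\begin{equation}\label{eq:bianchi}
 \Big|-\di\int_QH-\sum_{S\subset\partial Q}\pm\,\theta(S)\Big|\leq\pi\,\sum_{S\subset\partial Q}\nu(S)~.
\end{equation}

\subsection{Summation over a cycle}

From now on let $\mathrm{dd}(\CL)$ be non-torsion. By de Rham's theorem there is a smooth singular 3-cycle on which $H$ has non-zero integral. Compose its simplices with the map $(t_1,t_2,t_3)\mapsto(t_1,t_1t_2,t_1t_2t_3)$ from the unit cube onto the simplex $\{1\geq x_1\geq x_2\geq x_3\geq0\}$. We obtain smooth maps $Q_j:[0,1]^3\to M$ and integers $n_j$ with
\begin{equation}
 \kappa=\Big|\sum_jn_j\int_{Q_j}H\Big|>0~.
\end{equation}
In $\sum_jn_j\,\partial Q_j$ all faces cancel as parameterised squares, except for \emph{degenerate} ones, which are independent of one coordinate. This property survives uniform subdivision. We may therefore assume that each $Q_j$ lies in one patch and that $\int|Q_j^*H|\leq1$. The $Q_j$ and $n_j$ are now fixed, and constants may depend on them.

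A partition $\CP$ of $[0,1]$, used in all three directions, cuts each $Q_j$ into boxes. Let $\mathscr F(\CP)$ be the collection of the faces of these boxes, for all $j$.

\begin{lemma}\label{lem:cycle}
For every partition $\CP$ we have $\kappa\leq C\,\sum_{S\in\mathscr F(\CP)}\nu(S)$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:bianchi} to all boxes and sum with the coefficients $n_j$. The terms $\theta(S)$ of interior faces cancel in pairs. Those of faces in $\partial Q_j$ cancel as well, because equal parameterised squares are subdivided in the same way. Degenerate faces contribute nothing, since they have $P_a(\partial S)=1$ and $\int_SB_a=0$. Each face belongs to at most two boxes.
\end{proof}

\subsection{The critical exponent}

Applying Lemma~\ref{lem:cycle} at a single scale excludes $p>3/2$. To reach $p=3/2$ we show that each dyadic scale forces a definite amount of curvature in a different part of the spectrum.

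\begin{theorem}\label{thm:obstruction}
Let $\mathrm{dd}(\CL)$ be non-torsion. There are constants $c,\delta_0>0$ such that every normalised tracial section $E$ of $\CL$ has the following properties.
\begin{enumerate}
\item For $0<\delta\leq\delta_0$ there is a square $S$ with $\Area(S)\leq\delta$ and $1-\re\tau(u(S))\geq c\,\delta^{3/2}$.
\item For $1\leq p<3/2$ we have $\Lambda_p(E)^p\geq c/(3-2p)$.
\item For $p\geq3/2$ we have $\Lambda_p(E)=\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\CP_m$ be the partition into $m$ equal intervals and put $r=1/m$. We call the elements of $\mathscr F(\CP_m)$ \emph{fine} faces. There are at most $C\,m^3$ of them, and each has area at most $\delta_0\,r^2$ for a suitable constant $\delta_0$.

(1): By Lemma~\ref{lem:cycle}, some fine face $S$ has $\nu(S)\geq c\,r^3$. Moreover, $1-\re\tau(u(S))\geq(1-\cos\eps)\,\nu(S)$. Take the least $m$ with $\delta_0\,r^2\leq\delta$.

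(2) and (3): Lemma~\ref{lem:cycle} for $\CP_1$, together with $\nu(S)\leq C\,\|u(S)-1\|_1$, gives $\Lambda_1(E)\geq c$. As $\Lambda_p(E)$ increases with $p$, this proves (2) for $p\leq5/4$, and it reduces (3) to the case $p=3/2$. So let $5/4\leq p\leq3/2$ and suppose that $\Lambda=\Lambda_p(E)$ is finite.

Take $m=2^n$. For a fine face $f$ put $x_f=|\Arg u(f)|$ and $y_f(t)=\tau(x_f\,\one_{x_f>t})$. By \eqref{eq:arg},
\begin{equation}\label{eq:fine}
 \tau(x_f^p)\leq C\,\Lambda^p\,r^{2p}\qquad\mbox{and}\qquad y_f(t)\leq C\,t^{1-p}\,\Lambda^p\,r^{2p}~.
\end{equation}

\emph{Step 1: From fine to coarse faces.}
Let $K\in\{1,2,4,\dots,m\}$ and $t_K=\eps/(4K^2)$. Suppose that a square $S$ is a grid of at most $K^2$ fine faces. We claim that
\begin{equation}\label{eq:coarse}
 \nu(S)\leq\frac4\eps\,\sum_{f\subset S}y_f(t_K)~.
\end{equation}
Write $u(S)$ as a product of conjugates of the $u(f)$. In this product replace each $u(f)$ by $\exp(\di\Arg u(f)\,\one_{x_f\leq t_K})$, and call the result $v$. Then
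\begin{equation}
 \|v-1\|\leq K^2\,t_K=\frac\eps4\qquad\mbox{and}\qquad\|u(S)-v\|_1\leq\sum_{f\subset S}y_f(t_K)~.
\end{equation}
For the projection $e=\one_{|\Arg u(S)|>\eps}$ we obtain from \eqref{eq:arg}
\begin{equation}
 \frac\eps2\,\tau(e)\leq\|(u(S)-1)\,e\|_1\leq\|u(S)-v\|_1+\frac\eps4\,\tau(e)~,
\end{equation}
which proves \eqref{eq:coarse}.

\emph{Step 2: Averaging over shifts.}
For $l\in\{0,\dots,K-1\}$ let $\CP_{K,l}$ be the partition whose points are $0$, $1$ and the $i\,r$ with $i\equiv l$ mod $K$. Each face in $\mathscr F(\CP_{K,l})$ is a grid of at most $K^2$ fine faces. A fine face which does not lie in the boundary of its unit cube occurs in this way for exactly one $l$. There are at most $C\,m^2$ other fine faces. We combine Lemma~\ref{lem:cycle} with \eqref{eq:coarse}, average over $l$, and estimate the boundary faces by \eqref{eq:fine}. The result is
\begin{equation}\label{eq:onescale}
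 \kappa\leq\frac CK\,\sum_fy_f(t_K)+C\,\Lambda^p\,(K\,r)^{2p-2}~,
\end{equation}
where the sum runs over all fine faces.

\emph{Step 3: Summation over scales.}
Multiply \eqref{eq:onescale} by $(K\,r)^{3-2p}$ and sum over $K=1,2,4,\dots,m$. The last terms add up to $C\,\Lambda^p\sum_KK\,r\leq2\,C\,\Lambda^p$. For a real number $x>0$, the condition $x>t_K$ means $K>(\eps/4x)^{1/2}$. Summing a geometric series of ratio $2^{2-2p}\leq2^{-1/2}$ gives
\begin{equation}
 \sum_KK^{2-2p}\,x\,\one_{x>t_K}\leq C\,x^p~.
\end{equation}
We apply this to $x_f$ by functional calculus. By \eqref{eq:fine}, the remaining terms add up to at most
\begin{equation}
 C\,r^{3-2p}\,\sum_f\tau(x_f^p)\leq C\,r^{3-2p}\,m^3\,\Lambda^p\,r^{2p}=C\,\Lambda^p~.
\end{equation}
Altogether, for every $n$,
\begin{equation}
 \kappa\,\sum_{i=0}^n2^{-i\,(3-2p)}\leq C\,\Lambda^p~.
\end{equation}
For $p=3/2$ the left-hand side is $\kappa\,(n+1)$, which is a contradiction for large $n$. For $p<3/2$ we let $n\to\infty$ and use $(1-2^{-(3-2p)})^{-1}\geq(3-2p)^{-1}$.
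\end{proof}

Together with Theorem~\ref{thm:existence}, this determines both orders of growth.

\begin{corollary}\label{cor:rates}
Let $\mathrm{dd}(\CL)$ be non-torsion. For $1\leq p<3/2$ and $0<\delta\leq\delta_0$,
\begin{gather}
 \frac{c}{3-2p}\leq\inf_E\,\Lambda_p(E)^p\leq\frac{C}{3-2p}~,\\[4pt]
 c\,\delta^{3/2}\leq\inf_E\ \sup_{\Area(S)\leq\delta}\big(1-\re\tau(u(S))\big)\leq C\,\delta^{3/2}~,
\end{gather}
where $E$ runs over normalised tracial sections and $S$ over squares contained in a patch. A single section realises all the upper bounds.
\end{corollary}

If $\mathrm{dd}(\CL)$ is torsion, then by \eqref{eq:stokes} a smooth section with its normalised trace has $\Lambda_p\leq C$ and $1-\re\tau(u(S))\leq C\,\Area(S)^2$. The behaviour of Wilson loops on small squares therefore detects whether the Dixmier-Douady class is torsion.

\section{The image of transgression}\label{sec:image}

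In this section we prove the main theorem. We first need the analogue for smooth sections of the non-vanishing statement in Theorem~\ref{thm:existence}.

\begin{lemma}\label{lem:nonvanishing}
If $\mathrm{dd}(\CL)$ is torsion, then for every $\gamma\in LM$ there is a smooth section $E$ with $\CT E(\gamma)\neq0$.
\end{lemma}

\begin{proof}
Let $E$ be a smooth section of rank $n>0$. By Proposition~\ref{prop:family} there is a section $J_\omega$ of rank one on a neighbourhood $M_\omega$ of the image of $\gamma$. Then $V=E\otimes\bar J_\omega$ is an ordinary hermitean vector bundle with connection on $M_\omega$. By Sard's theorem, a generic section of a complex vector bundle of positive rank has no zero on a given smooth curve. By induction on the rank, $V$ has a unitary frame near the image of $\gamma$. Let $\xi$ be the connection form in this frame, and let $\chi$ be a cutoff function which is supported where the frame is defined and equals $1$ along $\gamma$. Since $\mathrm{End}(V)=\mathrm{End}(E)$, we may subtract $\chi\,\xi$ from the connection on $E$. The new section has $\CT E(\gamma,\ell)=n\,\hol_{J_\omega}(\gamma,\ell)\neq0$.
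\end{proof}

\begin{theorem}\label{thm:main}
Let $\CL$ be a hermitean line bundle gerbe with connective structure on a closed connected manifold $M$, and let $1\leq p<\infty$. Then transgression
\begin{equation}
 \CT:K^p(M,\CL)_\FC\longrightarrow\Gamma_\thin(LM,\CT\CL)
\end{equation}
is injective, and the following statements hold.
\begin{enumerate}
\item If $p<3/2$, its image is dense.
\item If $\mathrm{dd}(\CL)$ is torsion, its image is dense for every $p$. In this case $K_0(\Gamma(M,\CL))\otimes_\RZ\FC$ already embeds as a dense subspace.
\item If $p\geq3/2$ and $\mathrm{dd}(\CL)$ is not torsion, then $\Gamma^p(M,\CL)$ contains only the zero section.
\end{enumerate}
\end{theorem}

\begin{proof}
Injectivity is Proposition~\ref{prop:faithful}, and (3) is Theorem~\ref{thm:obstruction}.

For (1) and (2), let $\mathscr W$ be the span of the Wilson loops of $\Gamma^p(M,\CL)$ and of $\Gamma(M,\CL)$ respectively. Let $\mathscr A$ be the span of the functions $\gamma\mapsto\tr\,\hol_\xi(\gamma)$, where $\xi\in\Omega^1(M,\mathfrak u(n))$ and $n\geq1$. By taking tensor products and complex conjugates, we see that $\mathscr A$ is a unital $*$-algebra of continuous functions on $LM$ and that $\mathscr W$ is an $\mathscr A$-module.

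Let $\psi\in\Gamma_\thin(LM,\CT\CL)$, and let $\mathscr K\subset LM$ be compact. By Theorem~\ref{thm:existence} in case (1), and by Lemma~\ref{lem:nonvanishing} in case (2), there are $\psi_1,\dots,\psi_k\in\mathscr W$ without a common zero on $\mathscr K$. On $\mathscr K$ we have
\begin{equation}
 \psi=\sum_{i=1}^kf_i\,\psi_i\qquad\mbox{with}\qquad f_i=\frac{\overline{\psi_i}\,\psi}{\sum_j|\psi_j|^2}\ \in\ C(\mathscr K)~.
\end{equation}
Suppose that $\mathscr A$ does not separate $\gamma,\gamma'\in\mathscr K$. By Lemma~\ref{lem:separation} there is a thin homotopy $\Sigma$ from $\gamma$ to $\gamma'$. The unitary map $\Pi(\Sigma)$ carries the values of $\psi$ and of all $\psi_j$ at $\gamma$ to their values at $\gamma'$, so $f_i(\gamma)=f_i(\gamma'\,)$. The Stone-Weierstrass theorem, applied on the quotient of $\mathscr K$ determined by $\mathscr A$, shows that each $f_i$ is a uniform limit of elements of $\mathscr A$ on $\mathscr K$. Hence $\psi$ is a uniform limit of elements of $\mathscr W$ on $\mathscr K$.
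\end{proof}

\begin{remark}
Morphisms from $\CL_1$ to $\CL_2$ are sections of $\CL_1^*\otimes\CL_2$, and they are composed by the tensor product. For $p<3/2$, Theorem~\ref{thm:main} thus extends the transgression functor of~\cite[Section~7.6]{BSS} to morphisms between any two gerbes. The extension is faithful, and the complex span of its image is dense in the continuous thin-invariant bundle maps $\CT\CL_1\to\CT\CL_2$.
\end{remark}

\section{Outlook}\label{sec:outlook}

Our results concern prequantum states. We have not constructed a polarisation or a measure on loop space, and we have treated only closed manifolds.

We have also not determined the constants in Corollary~\ref{cor:rates}. On a 3-manifold one may ask whether $(3-2p)\inf_E\Lambda_p(E)^p$ converges as $p\to3/2$ to a universal multiple of the magnetic charge density, and whether commutative holonomy algebras attain the limit. Theorem~\ref{thm:obstruction} shows that noncommutativity cannot improve the order of growth, but it leaves open whether it can improve the constant.

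\appendix

\section{Separation of loops by ordinary Wilson loops}

Here we prove the auxiliary lemma used in Theorem~\ref{thm:main}. We reduce it to the following theorem on based loops; see also~\cite{HL} for the corresponding result on path signatures.

\begin{theorem}[Tlas~\cite{Tlas}]\label{thm:tlas}
Let $\gamma,\gamma':[0,1]\to M$ be $C^1$-loops with the same base point and with vanishing derivatives at the endpoints. If they have the same holonomy for every smooth connection on $M\times\mathsf{SU}(2)$, then they are joined by a based $C^1$-homotopy of rank at most one, through loops with vanishing derivatives at the endpoints.
\end{theorem}

\begin{lemma}\label{lem:separation}
Let $\gamma,\gamma'\in LM$. If $\tr\,\hol_\xi(\gamma)=\tr\,\hol_\xi(\gamma'\,)$ for all $n$ and all $\xi\in\Omega^1(M,\mathfrak u(n))$, then there is a thin homotopy from $\gamma$ to $\gamma'$.
\end{lemma}

\begin{proof}
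Embed $M$ in $\FR^N$ with $N\geq2$. Constants in this proof may depend on the two loops. We write $\gamma_s$ for the loop $\gamma$ based at time $s$.

\emph{Step 1: Edge paths.}
For $0<\delta<1$ and $v\in[0,\delta)^N$, the hyperplanes $x_i\in v_i+\delta\,\RZ$ cut $\FR^N$ into cubes. By Sard's theorem, for almost every $v$ both loops avoid the faces of codimension two and cross the hyperplanes transversally. The mean number of crossings of $\gamma$ is $\delta^{-1}\sum_i\int|\dot\gamma^i|$, and similarly for $\gamma'$. We can thus choose such a $v$ with at most $C/\delta$ crossings. Let $G$ be the graph whose vertices are the centres of the cubes and whose edges join adjacent cubes. The crossings define closed edge paths $w$ and $w'$ in $G$.

\emph{Step 2: The paths $w$ and $w'$ are freely homotopic.}
Assign a unitary $\de^{T_e}\in\mathsf U(n)$ to each edge $e$ that is used, oriented in the positive coordinate direction. Suppose that $e$ crosses a face in the hyperplane $x_i=z$. Consider the form $-T_e\,\chi_e\,\beta(x_i-z)\,\dd x_i$, where $\chi_e$ is a cutoff in the interior of that face which equals $1$ near the crossing points, and $\beta$ is a bump function of integral one. Let $\xi$ be the sum of these forms. If $\beta$ is narrow enough, then by transversality the holonomies of $\xi$ along $\gamma$ and $\gamma'$ are the products of the $\de^{\pm T_e}$ along $w$ and $w'$.

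Hence $w$ and $w'$ have the same trace in every finite-dimensional unitary representation of the free group $\pi_1(G)$. Non-conjugate elements of a free group remain non-conjugate in some finite quotient~\cite[Section~I.4]{LS}, and the characters of a finite group separate its conjugacy classes. So $w$ and $w'$ are freely homotopic in $G$.

Now delete backtracks cyclically from both paths. Either both become constant, or they reduce to the same cyclic edge path. In the second case, choose a vertex occurrence in this reduced path, and occurrences in $w$ and $w'$ which survive as it. Based at these occurrences, $w$ and $w'$ are homotopic relative to the base point. In other words, there are times $s_\delta$ and $t_\delta$, with $\gamma(s_\delta)$ and $\gamma'(t_\delta)$ in the same open cube, such that the edge paths of $\gamma_{s_\delta}$ and $\gamma'_{t_\delta}$ have the same holonomy for every connection on $\FR^N$.

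\emph{Step 3: Comparison of holonomies.}
Let $\xi$ be any smooth $\mathfrak{su}(2)$-valued 1-form on $M$, extended with compact support to $\FR^N$. Suppose that $\gamma(s)$ lies in an open cube. Join $\gamma(s)$ to the centre of that cube, and join each crossing point to the centre of its face. These segments decompose the difference between $\gamma_s$ and its edge path into loops of total length at most $C$, each contained in one closed cube. A loop of length $l$ in a cube bounds a cone of area at most $C\,\delta\,l$. By \eqref{eq:stokes} for the trivial gerbe, the holonomies of $\xi$ along $\gamma_s$ and along its edge path differ by at most $C_\xi\,\delta$. The same holds for $\gamma'$.

\emph{Step 4: The limit.}
Let $\delta\to0$. If the first case of Step 2 occurs along a sequence, then $\gamma$ and $\gamma'$ have trivial holonomy for every $\xi$. Otherwise we pass to a sequence along which $s_\delta\to s$ and $t_\delta\to t$. Then $\gamma(s)=\gamma'(t)$, and $\hol_\xi(\gamma_s)=\hol_\xi(\gamma'_t)$ for every $\xi$.

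Changing the base point and making the derivative vanish there are reparameterisations, and so are achieved by thin homotopies. In the second case Theorem~\ref{thm:tlas} now joins $\gamma$ to $\gamma'$. In the first case it joins each of them to a constant loop, and any two constant loops are thinly homotopic since $M$ is connected. These homotopies concatenate to a $C^1$-homotopy once they are made stationary near their ends.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AI} A.~Ashtekar and C.~J.~Isham, \emph{Representations of the holonomy algebras of gravity and non-Abelian gauge theories}, Class. Quantum Grav. \textbf{9} (1992) 1433.

\bibitem{Barrett} J.~W.~Barrett, \emph{Holonomy and path structures in general relativity and Yang-Mills theory}, Int. J. Theor. Phys. \textbf{30} (1991) 1171.

\bibitem{BCMMS} P.~Bouwknegt, A.~L.~Carey, V.~Mathai, M.~K.~Murray and D.~Stevenson, \emph{Twisted K-theory and K-theory of bundle gerbes}, Commun. Math. Phys. \textbf{228} (2002) 17.

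\bibitem{BM} P.~Bouwknegt and V.~Mathai, \emph{D-branes, B-fields and twisted K-theory}, JHEP \textbf{03} (2000) 007.

\bibitem{BMS} S.~Bunk, L.~M\"uller and R.~J.~Szabo, \emph{Smooth 2-group extensions and symmetries of bundle gerbes}, Commun. Math. Phys. \textbf{384} (2021) 1829, arXiv:2004.13395.

\bibitem{BSS} S.~Bunk, C.~S\"amann and R.~J.~Szabo, \emph{The 2-Hilbert space of a prequantum bundle gerbe}, Rev. Math. Phys. \textbf{30} (2018) 1850001, arXiv:1608.08455.

\bibitem{CJM} A.~L.~Carey, S.~Johnson and M.~K.~Murray, \emph{Holonomy on D-branes}, J. Geom. Phys. \textbf{52} (2004) 186, arXiv:hep-th/0204199.

\bibitem{DT} T.~A.~DeGrand and D.~Toussaint, \emph{Topological excitations and Monte Carlo simulation of Abelian gauge theory}, Phys. Rev. D \textbf{22} (1980) 2478.

\bibitem{FF} H.~Federer and W.~H.~Fleming, \emph{Normal and integral currents}, Ann. Math. \textbf{72} (1960) 458.

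\bibitem{Gawedzki} K.~Gaw\c{e}dzki, \emph{Topological actions in two-dimensional quantum field theories}, in: Nonperturbative Quantum Field Theory, Plenum (1988), p.~101.

\bibitem{GR} K.~Gaw\c{e}dzki and N.~Reis, \emph{WZW branes and gerbes}, Rev. Math. Phys. \textbf{14} (2002) 1281, arXiv:hep-th/0205233.

\bibitem{Giles} R.~Giles, \emph{Reconstruction of gauge potentials from Wilson loops}, Phys. Rev. D \textbf{24} (1981) 2160.

\bibitem{Grothendieck} A.~Grothendieck, \emph{Le groupe de Brauer I}, S\'eminaire Bourbaki, Expos\'e 290 (1965).

\bibitem{HL} B.~Hambly and T.~Lyons, \emph{Uniqueness for the signature of a path of bounded variation and the reduced path group}, Ann. Math. \textbf{171} (2010) 109.

\bibitem{HM} F.~Han and V.~Mathai, \emph{Exotic twisted equivariant cohomology of loop spaces, twisted Bismut-Chern character and T-duality}, Commun. Math. Phys. \textbf{337} (2015) 127, arXiv:1405.1320.

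\bibitem{dlHS} P.~de la Harpe and G.~Skandalis, \emph{D\'eterminant associ\'e \`a une trace sur une alg\`ebre de Banach}, Ann. Inst. Fourier \textbf{34} (1984) 241.

\bibitem{HLZ} R.~Harvey, B.~Lawson and J.~Zweck, \emph{The de Rham-Federer theory of differential characters and character duality}, Amer. J. Math. \textbf{125} (2003) 791.

\bibitem{Hitchin} N.~Hitchin, \emph{Lectures on special Lagrangian submanifolds}, arXiv:math/9907034.

\bibitem{Jerrard} R.~L.~Jerrard, \emph{Lower bounds for generalized Ginzburg-Landau functionals}, SIAM J. Math. Anal. \textbf{30} (1999) 721.

\bibitem{Kapustin} A.~Kapustin, \emph{D-branes in a topologically nontrivial B-field}, Adv. Theor. Math. Phys. \textbf{4} (2000) 127.

\bibitem{Levy} T.~L\'evy, \emph{The master field on the plane}, Ast\'erisque \textbf{388} (2017).

\bibitem{LS} R.~C.~Lyndon and P.~E.~Schupp, \emph{Combinatorial Group Theory}, Springer (1977).

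\bibitem{Murray} M.~K.~Murray, \emph{Bundle gerbes}, J. London Math. Soc. \textbf{54} (1996) 403.

\bibitem{PR} M.~Petrache and T.~Rivi\`ere, \emph{Weak closure of singular abelian $L^p$-bundles in 3 dimensions}, Geom. Funct. Anal. \textbf{21} (2011) 1419, arXiv:1007.0668.

\bibitem{PX} G.~Pisier and Q.~Xu, \emph{Non-commutative $L^p$-spaces}, in: Handbook of the Geometry of Banach Spaces, Vol.~2, North-Holland (2003), p.~1459.

\bibitem{Sandier} E.~Sandier, \emph{Lower bounds for the energy of unit vector fields and applications}, J. Funct. Anal. \textbf{152} (1998) 379.

\bibitem{Sengupta} A.~Sengupta, \emph{Gauge invariant functions of connections}, Proc. Amer. Math. Soc. \textbf{121} (1994) 897.

\bibitem{Stein} E.~M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press (1970).

\bibitem{Tlas} T.~Tlas, \emph{On the holonomic equivalence of two curves}, Int. J. Math. \textbf{27} (2016) 1650055, arXiv:1311.6611.

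\bibitem{Waldorf} K.~Waldorf, \emph{Transgression to loop spaces and its inverse, II: Gerbes and fusion bundles with connection}, Asian J. Math. \textbf{20} (2016) 59, arXiv:1004.0031.

\end{thebibliography}

\end{document}
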